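\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{claim}
\newenvironment{claim}{\refstepcounter{claim}\par\medskip\noindent(\arabic{claim})\ \it}{\par\medskip}
\newenvironment{proofclaim}{\noindent}{ This proves~(\arabic{claim}).\par\medskip}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A dichotomy theorem for the detection of induced subdivisions and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An s-graph is a graph in which some edges are declared subdivisible. Its detection problem asks whether an input graph has an induced subgraph obtained from it by subdividing such edges. Trotignon and Vu\v skovi\'c asked for a general criterion that separates the polynomial detection problems from the NP-complete ones. We give one for all 2-connected s-graphs that have a branch of fixed length and are non-degenerate, a condition satisfied in particular when the girth is at least~5. The problem is polynomial if at most one branch can be lengthened, or if the branches that can be lengthened are the three branches at a node of degree~3. It is NP-complete in every other case.

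So in this class, unless $\rm P=NP$, enumeration and the three-in-a-tree algorithm already solve every tractable case, and lower bounds on the lengths of paths have no effect on the complexity. The same criterion holds for all subdivisions of 3-connected graphs that have girth at least~5, except possibly the subcubic ones in which every branch can be lengthened. It also holds, with no condition on short cycles, when all branch nodes lie in large rigid parts.
\end{abstract}

\section{Motivation}
\label{s:motiv}

Graphs are finite and simple. An \emph{s-graph} $B$ is a graph whose edges are partitioned into \emph{real} edges and \emph{subdivisible} edges~\cite{llmt}. A \emph{realisation} of $B$ is obtained by replacing each subdivisible edge by a path of length at least one. The problem $\Pi_B$ asks whether an input graph has an induced subgraph that is a realisation of $B$. Our main result, Theorem~\ref{th:main}, determines the complexity of $\Pi_B$ whenever $B$ is 2-connected, has a branch of fixed length, and has no degenerate short cycle. The answer can be read off the set of branches that may be lengthened. Section~\ref{s:main} contains the definitions and the statement, and Section~\ref{s:proof} contains the proof.

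\medskip

The first motivation is that these problems have so far been classified largely one at a time. Pyramids~\cite{cclsv} and thetas~\cite{cs} can be detected in polynomial time. Detecting prisms is NP-complete~\cite{mt}, and so is a variant of the pyramid problem with a prescribed short path~\cite{mtv}. L\'ev\^eque, Lin, Maffray and Trotignon~\cite{llmt} began a systematic study, and exhibited s-graphs that look alike but have different complexities. Trotignon and Vu\v skovi\'c~\cite{tv} then asked for a general criterion. To our knowledge, Theorem~\ref{th:main} is the first such criterion for a broad class of s-graphs.

\medskip

The second motivation concerns the available algorithms. It is observed in~\cite{cs,llmt} that the polynomial cases known at the time all follow from enumeration or from the three-in-a-tree algorithm of Chudnovsky and Seymour. An exception was found in~\cite{tv}. Let $H_{k|l}$ be the s-graph made of a real edge and two paths joining its ends, of lengths $k+1$ and $l+1$, each containing a subdivisible edge. The realisations of $H_{1|1}$ are the cycles with a unique chord, and a structure theorem yields a polynomial algorithm for $\Pi_{H_{1|1}}$, although $\Pi_{H_{3|3}}$ is NP-complete~\cite{tv}. The problem $\Pi_{H_{2|1}}$ is also polynomial, by work of Trotignon and Pham~\cite{tp}.

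Trotignon and Vu\v skovi\'c attribute their algorithm to what they informally call \emph{degeneracy}: some realisations are small and dense. We give this word a precise meaning and prove that their explanation is right in general. Unless $\rm P=NP$, a 2-connected s-graph with a branch of fixed length has a polynomial detection problem only if it is covered by enumeration or three-in-a-tree, or is degenerate. In Section~\ref{s:degenerate} we show that degeneracy does not help when all branch nodes lie in large rigid parts.

\medskip

The third motivation is the question, also from~\cite{tv}, of how lower bounds on the lengths of the paths affect the complexity. For the s-graphs of Theorem~\ref{th:main} they have no effect (Section~\ref{s:lengths}).

\medskip

Our reduction takes from Bienstock~\cite{bienstock} the idea of paths that run side by side and are forced to make the same choices. It takes from~\cite{mt,llmt,tv} the idea of locating part of a realisation through a local configuration that occurs nowhere else. The new difficulty is that $B$ may have many branch nodes whose position cannot be forced, and a realisation may use them to jump from one path to another. We run any number of paths side by side, and arrange that the first irregularity makes \emph{all} of them end at a single node. If $B$ is not one of the polynomial cases, the paths can be chosen so that this outcome is impossible.

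The classification is not complete. We treat only 2-connected s-graphs. We do not settle small degenerate s-graphs such as $H_{2|2}$ and $H_{3|2}$. When every branch can be lengthened, Section~\ref{s:noreal} covers many s-graphs with a node of degree at least~4, but no subcubic ones. Among subcubic s-graphs of this kind there are both polynomial~\cite{cs} and NP-complete~\cite{abpt} cases.

\section{The main theorem}
\label{s:main}

Paths and cycles are not assumed to be induced unless we say so. Terms such as degree, girth and 2-connectivity are applied to an s-graph through its underlying graph.

Let $B$ be a 2-connected s-graph that is not a cycle. A \emph{branch node} is a node of degree at least~3. A \emph{branch} is a path joining two distinct branch nodes whose interior nodes have degree~2. The branches partition the edges of $B$. Two branches are \emph{parallel} if they have the same ends. A branch is \emph{real} if all its edges are real, and \emph{flexible} otherwise. Thus the realisations of $B$ are exactly the graphs obtained by lengthening flexible branches by arbitrary amounts, possibly zero.

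We say that $B$ is \emph{elementary} if one of the following holds:
\begin{itemize}
\item $B$ has at most one flexible branch;
\item the flexible branches of $B$ are exactly the three branches at some node of degree~3.
\end{itemize}

We say that $B$ is \emph{non-degenerate} if it has no cycle of length~4, and each of its triangles consists of three real edges and three branch nodes. Then no realisation of $B$ has a cycle of length~4, or a node of degree~2 in a triangle. Every s-graph of girth at least~5 is non-degenerate. So are the prism and the pyramid whose three paths have length at least~2. The s-graph $H_{k|l}$ is non-degenerate exactly when $k,l\geq 3$.

\begin{theorem}
\label{th:main}
Let $B$ be a 2-connected non-degenerate s-graph with at least one real branch. If $B$ is elementary, then $\Pi_B$ can be solved in polynomial time. Otherwise $\Pi_B$ is NP-complete.
\end{theorem}

Since $\Pi_{H_{1|1}}$ is polynomial, non-degeneracy cannot be dropped unless $\rm P=NP$.

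A branch node is \emph{tied} if it is an end of a real branch, and \emph{loose} otherwise. A \emph{leg} is a pair $(x,P)$ where $P$ is a flexible branch and $x$ is an end of $P$. An \emph{arm} is a leg $(x,P)$ in which $x$ is tied. The arms \emph{converge} if one of the following holds:
\begin{itemize}
\item there are exactly two arms, and they have the same branch;
\item some loose node is an end of the branch of every arm.
\end{itemize}

Whenever we consider a realisation $R$ of $B$, we fix a correspondence between its branch nodes and branches and those of $B$. All the terms above are transferred to $R$ through this correspondence.

Theorem~\ref{th:main} is a consequence of the next two results, which are proved in Section~\ref{s:proof}.

\begin{theorem}
\label{th:hard}
Let $B$ be a 2-connected non-degenerate s-graph with at least two arms. If the arms do not converge, or if there are at least four arms, then $\Pi_B$ is NP-complete.
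\end{theorem}

\begin{theorem}
\label{th:easy}
If $B$ is elementary, then $\Pi_B$ can be solved in polynomial time.
\end{theorem}

To deduce Theorem~\ref{th:main}, suppose that $B$ has a real branch and is not elementary. If $B$ has no loose node, then its two or more flexible branches give at least four arms.

Suppose now that $B$ has a loose node. By 2-connectivity, at least two branches join a tied node to a loose node. These branches are flexible, so there are two arms with different branches. If the arms converge, they therefore do so at a loose node $z$. There is no other loose node, because $z$ would separate it from the tied nodes. Hence the flexible branches are exactly the branches at $z$. As $B$ is not elementary, there are at least four of them, and so at least four arms. In all cases Theorem~\ref{th:hard} applies.

\section{Proof of Theorems~\ref{th:hard} and~\ref{th:easy}}
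\label{s:proof}

Every problem $\Pi_B$ is clearly in NP. We begin with a construction and three lemmas, which will be used again in Sections~\ref{s:noreal} and~\ref{s:degenerate}.

Let $B$ be a 2-connected s-graph on $n$ nodes. Fix an integer $m\geq2$ and distinct legs $(x_1,P_1),\dots,(x_r,P_r)$, where $r\geq2$. Let $\varphi$ be an instance of 3-SAT with clauses $C_1,\dots,C_q$, each having three literals. We build a graph $G$ in three steps.

\paragraph{Step 1: the digraph $\Sigma$.}
Its vertices are $s$, $t$ and $\alpha_j,\beta_j,\gamma_j,\delta_j$ for $1\leq j\leq q$. It has arcs $s\alpha_1$, $\delta_qt$, and $\delta_j\alpha_{j+1}$ for $j<q$. For each $j$ it also has:
\begin{itemize}
\item the arcs $\alpha_j\beta_j$ and $\gamma_j\delta_j$;
\item one arc from $\alpha_j$ to $\delta_j$ and two arcs from $\beta_j$ to $\gamma_j$, these three arcs being labelled with the three literals of $C_j$.
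\end{itemize}
We call $\alpha_j,\beta_j$ \emph{forks} and $\gamma_j,\delta_j$ \emph{joins}. A \emph{conflict} is a pair of arcs of one of three kinds: the two arcs leaving a fork, the two arcs entering a join, or two arcs labelled with complementary literals. A pair that qualifies for several reasons gives one conflict for each reason.

A \emph{route} is a directed path from $s$ to $t$. It selects one literal from each clause, and it never contains both arcs of a conflict of the first two kinds. So $\varphi$ is satisfiable if and only if some route contains no conflict.

\paragraph{Step 2: the graph $\Gamma$.}
Replace each vertex $\nu$ of $\Sigma$ by $r$ nodes $\nu^1,\dots,\nu^r$. Replace each arc from $\mu$ to $\nu$ by $r$ paths with new interior nodes, called \emph{lanes}, the $i$-th of which goes from $\mu^i$ to $\nu^i$.

For each conflict $\{e,f\}$, choose a subpath on $m$ nodes, called a \emph{segment}, in the interior of each of the $2r$ lanes of $e$ and $f$. Let $X$ be the union of the $r$ segments for $e$, and $Y$ the union of the $r$ segments for $f$. Add all edges between $X$ and $Y$. We call $X\cup Y$ a \emph{block}, with \emph{sides} $X$ and $Y$.

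If the conflict comes from a fork or a join $\nu$, we choose the two segments on the $i$-th lanes to be adjacent to $\nu^i$, and the \emph{zone} of the conflict is $X\cup Y\cup\{\nu^1,\dots,\nu^r\}$. For the other conflicts the zone is $X\cup Y$. We take the lanes long enough, and space the segments, so that distinct zones are at distance more than $n$ from each other and from all nodes $s^i,t^i$.

Nodes of $\Gamma$ outside the zones have degree at most~2. Each end of a segment has exactly one neighbor outside its block, and the interior nodes of a segment have none.

\paragraph{Step 3: the graph $G$.}
Let $B^*$ be the realisation of $B$ in which every flexible branch has length $3n+3$. We keep the names $x_i$ and $P_i$ in $B^*$. Let $a_i$ and $b_i$ be the nodes of $P_i$ at distance $n$ and $n+1$ from $x_i$ along $P_i$. These $2r$ nodes are distinct, even if two of the legs have the same branch. To obtain $G$, take the disjoint union of $B^*$ and $\Gamma$, delete the edges $a_ib_i$, and identify $a_i$ with $s^i$ and $b_i$ with $t^i$ for each $i$.

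\medskip

For fixed $B$ and $m$, the graph $G$ can be built in time polynomial in $q$. Every node of degree at least~3 in $G$ is a branch node of $B^*$ or lies in a zone. The branch nodes of $B^*$ have the same degree in $G$ as in $B^*$, and are at distance more than $n$ from every zone.

\begin{lemma}
\label{l:yes}
If $\varphi$ is satisfiable, then some induced subgraph of $G$ is a realisation of $B$.
\end{lemma}

\begin{proof}
Take a route that contains no conflict. Its $i$-th lanes form a path from $a_i$ to $b_i$. The union of these $r$ disjoint paths meets at most one side of each block, so it induces no further edge. Together with the nodes of $B^*$, it induces the graph obtained from $B^*$ by subdividing the edges $a_ib_i$. These edges lie in flexible branches, so this graph is a realisation of $B$.
\end{proof}

An induced subgraph $R$ of $G$ is \emph{thin} if it has minimum degree at least~2 and satisfies one of the following conditions.
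\begin{description}
\item[(T1)] $R$ has maximum degree less than $m$, no zone contains a cycle of $R$ of length~4, and no zone contains a triangle of $R$ one of whose nodes has degree~2 in $R$.
\item[(T2)] $m=2$, and no zone contains a cycle of $R$ of length 3 or~4.
\end{description}

\begin{lemma}
\label{l:block}
Let $R$ be thin, and let $X$ and $Y$ be the sides of a block.
\begin{enumerate}
\item[(i)] If $R$ is disjoint from $Y$, then each segment of $X$ that meets $R$ is contained in $R$, and its nodes have degree~2 in $R$.
\item[(ii)] If $R$ meets both $X$ and $Y$, then the block contains a node $w$ of $R$ such that every other node of $R$ in the block is adjacent to $w$ and has degree~2 in $R$. If $m=2$, then $w$ has degree at most $r+1$ in $R$.
\item[(iii)] Every node of $R$ that is in the zone but not in the block has degree~2 in $R$.
\end{enumerate}
In particular, each zone contains at most one node of degree at least~3 in $R$.
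\end{lemma}

\begin{proof}
The nodes of $X$ have degree~2 in $G\setminus Y$, and $R$ has minimum degree at least~2. This gives (i).

For (ii), note that two nodes of $X$ and two nodes of $Y$ form a cycle of length~4. So up to symmetry $R$ has a unique node $w$ in $Y$. We claim that the nodes of $R$ in $X$ are pairwise non-adjacent. Under (T2) this is clear, since an edge would form a triangle with $w$. Under (T1), all these nodes are adjacent to $w$, so there are fewer than $m$ of them. If two are adjacent, then some component $K$ of $R\cap X$ is a proper subpath of a segment and has at least two nodes. One end $x$ of $K$ is not an end of the segment. Its only neighbors in $R$ are $w$ and its neighbor in $K$. So $x$ has degree~2 and lies in a triangle, a contradiction. The claim is proved.

It follows that the only possible neighbors in $R$ of a node of $R\cap X$ are $w$ and one node outside the block. So every such node has degree~2. If $m=2$, then $R$ has at most one node in each segment of $X$. Then $w$ has at most $r$ neighbors in $R\cap X$, none in $R\cap Y$, and at most one elsewhere. This proves (ii).

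For (iii), a node $\nu^i$ of the zone has degree~3 in $G$, and it forms a triangle with a node $x\in X$ and a node $y\in Y$. If $\nu^i$ has degree~3 in $R$, then this triangle is in $R$, and by (ii) one of $x,y$ has degree~2 in $R$. This contradicts both (T1) and (T2).
\end{proof}

\begin{lemma}
\label{l:no}
Suppose that $\varphi$ is not satisfiable, and let $R$ be a thin subgraph that contains $a_1,\dots,a_r$. Then there are a node $w$ in a block and paths $Q_1,\dots,Q_r$ of $R\cap\Gamma$ such that $Q_i$ goes from $a_i$ to $w$, the paths are disjoint apart from $w$, and all their nodes other than $w$ have degree~2 in $R$.
\end{lemma}

\begin{proof}
Since $a_i$ has degree~2 in $G$, the graph $R$ contains the first edge of the lane starting at $a_i$. We walk in $R$ from $a_1,\dots,a_r$ into $\Gamma$, one zone at a time, and maintain the following properties:
\begin{itemize}
\item there is a directed path of $\Sigma$ such that, for every $i$, the $i$-th walk has followed its $i$-th lanes;
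\item all nodes visited have degree~2 in $R$;
\item $R$ meets only one side of each block that the walks have crossed.
\end{itemize}
Nodes outside the zones have degree~2 in $G$, so the walks continue together until they reach a zone or reach $b_1,\dots,b_r$.

Suppose that they reach a zone. If it is the zone of a fork $\nu$, they arrive at $\nu^1,\dots,\nu^r$. By Lemma~\ref{l:block}(iii), each $\nu^i$ has degree~2 in $R$, so the $i$-th walk continues to the first node of exactly one of the two segments adjacent to $\nu^i$. For any other zone, the walks arrive at the first nodes of the $r$ segments of one side. In both cases they enter the block at distinct nodes $p_1,\dots,p_r$ of $R$.

If $R$ meets both sides of this block, then the block has not been crossed before. Let $w$ be as in Lemma~\ref{l:block}(ii). Each $p_i$ either equals $w$, or is adjacent to $w$ and has degree~2 in $R$. So the walks extend to the required paths.

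Otherwise $p_1,\dots,p_r$ lie in the same side, and $R$ is disjoint from the other side. By Lemma~\ref{l:block}(i), the walks run through the $r$ segments of this side. If the zone is that of a join $\nu$, they go on through $\nu^1,\dots,\nu^r$ to the lanes of the arc leaving $\nu$. The three properties are maintained.

Since $\Sigma$ is acyclic, either we obtain the required paths, or the walks reach $b_1,\dots,b_r$ along a route. In the second case, consider a conflict with an arc on this route. Its block has been crossed, so $R$ meets only one side of the block, and the other arc of the conflict is not on the route. So the route contains no conflict and $\varphi$ is satisfiable, a contradiction.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:hard}}
\setcounter{claim}{0}

We apply the construction with $m=n$. If the arms of $B$ do not converge, we take all the arms as the legs $(x_i,P_i)$. If they converge, we take any two arms, so that $r=2$.

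By Lemma~\ref{l:yes}, it suffices to derive a contradiction from the assumption that $\varphi$ is not satisfiable and some induced subgraph $R$ of $G$ is a realisation of $B$. The graph $R$ is 2-connected and has maximum degree less than $n$. Since $B$ is non-degenerate, $R$ satisfies (T1), so it is thin.

\begin{claim}
\label{c:tied}
$R$ and $B^*$ have the same tied nodes and the same real branches, and $R$ contains every edge of $G$ incident with a tied node.
\end{claim}

\begin{proofclaim}
Let $P$ be a real branch of $R$. It has length less than $n$, and its ends have degree at least~3 in $R$. If one end lies in a zone, then the other end lies in the same zone, contrary to Lemma~\ref{l:block}. So both ends are branch nodes of $B^*$. Being shorter than $n$, the path $P$ contains none of the nodes $a_i,b_i$ and no whole flexible branch of $B^*$. It is therefore a union of real branches of $B^*$, and its ends are tied in $B^*$.

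So every tied node of $R$ is a tied node of $B^*$. Both graphs have as many tied nodes as $B$, so the two sets are equal. No interior node of $P$ is then tied in $B^*$, so $P$ is a single real branch of $B^*$. Counting again, $R$ and $B^*$ have the same real branches. Finally, the degrees of the tied nodes have the same sum in $R$ as in $B$, and hence as in $G$. So $R$ contains all edges of $G$ at these nodes.
\end{proofclaim}

By (\ref{c:tied}), the arms of $R$ begin with the same edges as the arms of $B^*$. In particular $R$ contains the first edge of $P_i$ at $x_i$. As $R$ has minimum degree at least~2, it contains the subpath of $P_i$ from $x_i$ to $a_i$. Let $w,Q_1,\dots,Q_r$ be given by Lemma~\ref{l:no}. The arm of $R$ that begins along $P_i$ at $x_i$ passes through $a_i$ and follows $Q_i$ to $w$. By (\ref{c:tied}), $w$ is not tied. So we have the following.

\begin{claim}
\label{c:meet}
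Either $w$ has degree~2 in $R$, $r=2$, and these two arms of $R$ have the same branch; or $w$ is a loose node of $R$ and is an end of the branches of all these $r$ arms.
\end{claim}

Suppose first that the arms of $B$ do not converge. Then the $r$ arms in (\ref{c:meet}) are all the arms of $R$, and (\ref{c:meet}) says that they converge. This is impossible, since $R$ is a realisation of $B$.

Suppose now that the arms of $B$ converge. There are at least four of them, so their branches all end at one loose node $z$. The same is true in $R$, and by (\ref{c:meet}) the common end in $R$ is $w$. Let $(x,P)$ and $(x',P')$ be two arms of $B^*$ that were not used in the construction. The paths $P$ and $P'$ are present in $G$, their interior nodes have degree~2 in $G$, and both end at $z$. By (\ref{c:tied}), $R$ contains both. The arm of $R$ that begins along $P$ must end at $w\neq z$, so $z$ has degree~2 in $R$. But then this arm continues along $P'$ and ends at the tied node $x'$, a contradiction. This proves Theorem~\ref{th:hard}.

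\subsection*{Proof of Theorem~\ref{th:easy}}

Let $G$ be the input graph. If $B$ has no flexible branch, we enumerate all sets of $|V(B)|$ nodes of $G$.

Suppose that $B$ has one flexible branch, and let $xy$ be a subdivisible edge. The realisations of $B$ are the graphs obtained by replacing $xy$ by a path. We enumerate the injections of $V(B)$ into $V(G)$ that preserve adjacency and non-adjacency for all pairs other than $xy$, and identify $V(B)$ with its image. For each injection, we delete every node other than $x,y$ that belongs to $V(B)\setminus\{x,y\}$ or has a neighbor in this set. We then look for a shortest path from $x$ to $y$. Such a path is induced, so it exists if and only if the injection extends to a realisation.

Suppose finally that the flexible branches are the three branches at a node $z$, whose neighbors are $x_1,x_2,x_3$. The realisations of $B$ are the graphs obtained by replacing the three edges $zx_i$ by paths. We use the three-in-a-tree algorithm~\cite{cs}: given a graph and three of its nodes, it decides in polynomial time whether some induced tree contains all three.

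We enumerate the induced copies $K$ of $B\setminus z$ in $G$, together with the triples $y_1,y_2,y_3$ of nodes outside $K$, not necessarily distinct, such that the neighbors of $y_i$ in $K$ are exactly the nodes $x_j$ with $y_j=y_i$. For each choice, take the subgraph of $G$ induced by $y_1,y_2,y_3$ and the nodes outside $K$ that have no neighbor in $K$. Add three new nodes $x'_1,x'_2,x'_3$, where $x'_i$ is adjacent only to $y_i$, and run three-in-a-tree on these three nodes.

A minimal induced tree containing $x'_1,x'_2,x'_3$ has exactly these three leaves. So it is a subdivision of $K_{1,3}$, and its other nodes together with $K$ induce a realisation of $B$. Conversely, every realisation in $G$ gives such a tree for one of the choices. This proves Theorem~\ref{th:easy}.

\section{S-graphs with no real branch}
\label{s:noreal}

When all branches are flexible there is no tied node. If the girth is at least~5, nodes of large degree can take over their role.

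\begin{theorem}
\label{th:noreal}
Let $B$ be a 2-connected s-graph of girth at least~5 in which every branch is flexible. Suppose that $B$ has a node of degree at least~4, and that no node of degree~3 is an end of two parallel branches. Then $\Pi_B$ is NP-complete.
\end{theorem}

\begin{proof}
Let $x$ be a node of degree at least~4. Apply the construction of Section~\ref{s:proof} with $m=2$, $r=2$ and two legs $(x,P_1),(x,P_2)$. By Lemma~\ref{l:yes}, it suffices to rule out an induced realisation $R$ of $B$ in $G$ when $\varphi$ is not satisfiable.

Such an $R$ has girth at least~5, so it satisfies (T2). By Lemma~\ref{l:block}, all nodes of $R$ in zones have degree at most $r+1=3$ in $R$. So the nodes of degree at least~4 in $R$ are nodes of degree at least~4 in $B^*$. Comparing the numbers of these nodes, and then the sums of their degrees, shows that $R$ contains all of them and all edges of $G$ incident with them. In particular $R$ contains $x$, $a_1$ and $a_2$.

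By Lemma~\ref{l:no}, $R$ has two internally disjoint paths from $x$ to a node $w$ of a block, and their interior nodes have degree~2 in $R$. If $w$ has degree~2 in $R$, then $x$ is a cut node of $R$. Otherwise $w$ has degree~3 and is an end of two parallel branches. Both are impossible.
\end{proof}

\begin{corollary}
Let $B$ be an s-graph of girth at least~5 that is a subdivision of a 3-connected graph. Suppose that $B$ has a real branch or a node of degree at least~4. Then $\Pi_B$ is polynomial if $B$ is elementary, and NP-complete otherwise.
\end{corollary}

\begin{proof}
If $B$ has a real branch, apply Theorem~\ref{th:main}. Otherwise $B$ has at least six flexible branches, so it is not elementary. It has no parallel branches, so Theorem~\ref{th:noreal} applies.
\end{proof}

\section{Degenerate s-graphs}
\label{s:degenerate}

In $H_{1|1}$, the two branch nodes are joined by a real edge, there are two flexible branches, and yet detection is polynomial. The next result shows that this cannot happen when the rigid parts are large, whatever short cycles are present.

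\begin{theorem}
\label{th:large}
Let $B$ be a 2-connected s-graph that is not a cycle. Suppose that every branch node is joined by paths of real edges to at least 15 other branch nodes. Then $\Pi_B$ is polynomial if $B$ has at most one flexible branch, and NP-complete otherwise.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{th:easy}. For the second, $B$ has at least four legs. Apply the construction of Section~\ref{s:proof} with $m=2$ and any three legs. Each zone then has at most $2\cdot3\cdot2+3=15$ nodes. By Lemma~\ref{l:yes}, it suffices to rule out an induced realisation $R$ of $B$ in $G$ when $\varphi$ is not satisfiable.

A real branch of $R$ has length less than $n$, so if one of its ends lies in a zone, the other end lies in the same zone. Hence a zone that contains one branch node of $R$ contains at least 16, which is impossible. So every branch node of $R$ is a branch node of $B^*$. Comparing numbers of nodes and sums of degrees, we see that $R$ contains all branch nodes of $B^*$ and all edges of $G$ incident with them. So $R$ contains $a_1,a_2,a_3$.

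All nodes of $R$ in zones have degree~2 in $R$. A cycle of $R$ inside a zone would therefore be a component of $R$, whereas $R$ is connected and has branch nodes. So $R$ satisfies (T2). Now Lemma~\ref{l:no} gives a node of a block that has degree at least~3 in $R$, a contradiction.
\end{proof}

\section{Lengths of paths}
\label{s:lengths}

The \emph{pattern} of $B$ is the multigraph formed by its branch nodes and branches, with each branch marked as real or flexible. Whether $B$ is elementary depends only on its pattern. So Theorem~\ref{th:main} has the following consequence.

\begin{corollary}
\label{c:pattern}
Let $B$ and $B'$ be 2-connected non-degenerate s-graphs with the same pattern and at least one real branch. Then $\Pi_B$ and $\Pi_{B'}$ are both polynomial or both NP-complete.
\end{corollary}

Raising the minimum length of a flexible branch preserves the pattern and preserves non-degeneracy. So, for the s-graphs of Theorem~\ref{th:main} and assuming $\rm P\neq NP$, lower bounds on lengths turn neither an NP-complete problem into a polynomial one, nor the reverse. This answers the question of~\cite{tv} on lower bounds for these s-graphs, though not for all s-graphs.

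As an example, consider the s-graphs obtained from $K_4$ by subdividing every edge at least once and declaring each branch real or flexible. Up to symmetry there are eleven patterns. Theorem~\ref{th:main} decides the ten that have a real branch. The problem is polynomial when the flexible branches correspond to no edge, to one edge, or to the three edges at a node of $K_4$. It is NP-complete for the other seven patterns.

\end{document}
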